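# Bounded signals suffice: social learning and quickest detection on deterministic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents act in sequence. Each sees a private signal about a binary state and the actions of a fixed set of predecessors. Bikhchandani, Hirshleifer, Tamuz and Welch ask whether there is a deterministic network on which, for some bounded signal distribution, the probability of a wrong action tends to zero. We prove that there is such a network for every informative bounded signal distribution, and that it works in every equilibrium. We then apply the construction to Krishnamurthy's problem of detecting a change from the actions of social learners. For a change of hazard rate $\varepsilon$, the complete network forces a delay of order at least $1/\varepsilon$. Our networks give delay $O(\log(1/\varepsilon))$, which is the optimal order even for an observer of all private signals, while all but a bounded number of agents have small error probability. For finite signal spaces, we also construct networks that track a slowly switching state forever.

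## 1. Introduction

Can selfish local decisions reveal an unknown state, or a change in it? The main obstacle is herding. If each agent sees all her predecessors and private likelihood ratios are bounded, society settles on the wrong action with positive probability [3, 6, 17].

### Previous results

Acemoglu, Dahleh, Lobel and Ozdaglar [1] studied general observation networks. They say that *asymptotic learning* occurs if the $n$th agent is correct with probability tending to one. For unbounded signals they characterized the networks that learn. For bounded signals they proved that learning fails on several classes of networks, and that it succeeds on certain *random* networks. Related results appear in [2, 14].

The random networks rely on "sacrificial lambs". For example, agent $n$ observes nobody with probability $1/n$, and everybody otherwise. Infinitely many agents then act on their own signals, but any given late agent is unlikely to be one of them.

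If the lambs are fixed in advance (compare [16]), most agents can learn, but the lambs cannot. Protocols in which all late agents are accurate are known when agents follow prescribed rules instead of their own interests [7, 8, 9]. For selfish agents, the survey [5] records the following question as left open by this literature (we quote its arXiv version):

> "does there exist a *deterministic* network structure in which asymptotic learning is attained for some bounded private signal distribution?"

To our knowledge it has remained open.

Herding also hinders inference about a changing state. Krishnamurthy [12] asked how a global decision maker can detect a change from the actions of social learners. For the complete network, he showed that the optimal cost is at least the classical one and that the optimal stopping rule can have several thresholds. For a state that keeps switching, see [15] on temporary cascades in the complete network, and [13] on inefficiency under random sampling, which persists as the switching rate tends to zero.

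### What is new

1. **The question has a positive answer** for every informative bounded signal distribution (Theorem 1).
2. **A fixed network can reduce the detection delay exponentially**, to the order achievable from raw signals, while keeping the agents themselves accurate (Theorem 2).
3. **With finitely many signal values, a fixed network can track a slowly switching state forever**, with only boundedly many inaccurate agents (Theorem 3).

### The mechanism

Call a set of agents *neutral* if their realized actions leave an observer uncertain enough to use her own signal. We build finite families of sets with two properties:

- Each set is highly informative, so it is rarely neutral.
- On almost every realization, at least one set in the family is neutral.

We attach new agents to every set in the family. Each new agent is very likely to be right, yet some of them always supply fresh information.

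The difficult realization is the one on which all the evidence points the same way. For it, we build a circuit of Bayesian agents containing a group whose *unanimous choice of 1 is arbitrarily strong evidence for state 0*.

Several ingredients have precedents. Private signals replace external randomness in the non-equilibrium protocol of [7]. Rational agents can treat an action as evidence against that action [10]. Bayesian agents serve as logic gates in the hardness proofs of [11]. Section 6 uses the isolation technique of [4, 18].

## 2. Model and results

The states $\theta_1,\theta_2,\ldots\in\{0,1\}$ form a Markov chain, possibly inhomogeneous, with $P(\theta_1=1)=\pi\in(0,1)$. All one-step switching probabilities are at most $\varepsilon<1/2$. When $\varepsilon=0$ there is a fixed state $\theta$.

Given the states, the private signals are independent, and agent $n$'s signal $s_n$ has law $F_{\theta_n}$. Throughout, $F_0\ne F_1$ are mutually absolutely continuous and
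$$X=\log(dF_1/dF_0)$$
is **bounded**. Let $-b_0<0<b_1$ be its essential infimum and supremum.

A *deterministic network* is a commonly known sequence of sets $B(n)\subseteq\{1,\dots,n-1\}$. Write $a_S=(a_i)_{i\in S}$. Agent $n$ sees $s_n$ and $a_{B(n)}$, and chooses $a_n\in\{0,1\}$. A mistake costs her $c_\theta>0$ when the current state is $\theta$. Put $\kappa=\log(c_0/c_1)$, and define the *score* of $S\subseteq\{1,\dots,n-1\}$ at time $n$ by
$$\Lambda_n(S)=\log\frac{P(\theta_n=1\mid a_S)}{P(\theta_n=0\mid a_S)}-\kappa .$$

Agent $n$'s *social score* is $\ell_n=\Lambda_n(B(n))$. In an *equilibrium* she chooses 1 if $\ell_n+X(s_n)>0$ and 0 if $\ell_n+X(s_n)<0$. Ties are broken arbitrarily, possibly at random. Her *private variable* consists of her signal and her private randomization. Since she minimizes expected cost, every guess $\hat\theta$ based on her observations satisfies
$$P(a_n\ne\theta_n)\le e^{|\kappa|}\,P(\hat\theta\ne\theta_n).\tag{1}$$

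The prior is *responsive* if $\ell_1\in(-b_1,b_0)$, that is, if the first agent is not already in a cascade. This is automatic in the standard case $\pi=1/2$, $c_0=c_1$.

**Theorem 1 (fixed state).** *Let $\varepsilon=0$. If the prior is responsive, there is a deterministic network on which*
$$\lim_{n\to\infty}\ \sup_{\text{equilibria}}P(a_n\ne\theta)=0 .$$
*In this network every agent is observed by all but finitely many agents. If the prior is not responsive, every network has an equilibrium in which all agents take the same fixed action.*

For change detection, let $\theta_n=\mathbf 1\{n\ge\nu\}$, where, for a fixed constant $A$,
$$P(\nu=1)=\pi,\qquad P(\nu=n+1\mid \nu>n)\le\varepsilon\ \ (n\ge1),\qquad E\nu\le A/\varepsilon.\tag{2}$$
This covers geometric change times, and phase-type change times that obey these bounds. A monitor sees all actions and chooses a stopping time $\tau$. Constants below may depend on $F_0,F_1,c_0,c_1,\pi,A$, but not on $\varepsilon$.

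**Theorem 2 (one change).** *Assume (2) and a responsive prior.*

*(a) For all $\alpha,\delta>0$ there is a constant $C$ such that, for all small $\varepsilon>0$, some deterministic network has the following property. In every equilibrium the monitor has a stopping time with*
$$P(\tau<\nu)\le\alpha,\qquad E(\tau-\nu)^+\le C\log(1/\varepsilon),$$
*and $P(a_n\ne\theta_n)\le\delta$ for every $n>C$.*

*(b) There are $c,c'>0$ such that, on the complete network, $P(\tau<\nu)\le\alpha$ implies $E(\tau-\nu)^+\ge c'\varepsilon^{-1}\log(c/\alpha)$.*

*(c) For fixed $\alpha<1-\pi$, even a monitor who sees all private signals has $E(\tau-\nu)^+=\Omega(\log(1/\varepsilon))$ if $P(\tau<\nu)\le\alpha$.*

**Theorem 3 (perpetual change).** *Suppose the state flips with probability $\varepsilon$ at each step, and the prior $\pi=1/2$ is responsive. Suppose signals take finitely many values and ties are broken in favor of action 1. For every $\delta>0$ there is a constant $C$ such that, for all small $\varepsilon>0$, some deterministic network satisfies $P(a_n\ne\theta_n)\le\delta$ for all but at most $C$ agents $n\in\mathbb N$.*

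## 3. Finding a neutral set

Put $M=\max(b_0,b_1)+1$. Given a responsive prior, choose $g\in(0,1]$ so small that $6g\le\min(b_0,b_1)$ and $\ell_1\in I_3$, where
$$I_j=[-b_1+jg,\ b_0-jg],\qquad j=1,2,3 .$$
Then $I_3\subset I_2\subset I_1\subset[-M,M]$, and the length of $I_3$ satisfies $|I_3|\ge\max(b_0,b_1)$.

### 3.1 Probes

**Lemma 1.** *There is $\gamma\in(0,1)$ with the following property. Suppose an agent's social score $\ell$ lies in $I_1$. Let $p_\theta$ be her probability of choosing 1 when her signal has law $F_\theta$. Then*
$$p_1-p_0\ge\gamma,\qquad \gamma\le\log\frac{p_1}{p_0}\le|I_3|,\qquad \gamma\le\log\frac{1-p_0}{1-p_1}\le|I_3|.\tag{3}$$

*Proof.* Let $\varphi(s)$ be her probability of choosing 1 on signal $s$. Then
$$p_1-p_0=E_{F_0}[(e^X-1)\varphi]=E_{F_0}[(1-e^X)(1-\varphi)].$$
If $\ell\le0$, then $\varphi=0$ on $\{X<0\}$ and $\varphi=1$ on $\{X>b_1-g\}$. Hence $p_1-p_0\ge E_{F_0}[e^X-1;\,X>b_1-g]>0$. If $\ell>0$, we similarly get $p_1-p_0\ge E_{F_0}[1-e^X;\,X<-b_0+g]>0$. Let $\gamma$ be the smaller of these two constants.

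The lower bounds on the logarithms follow from $\log(x/y)\ge x-y$ for $0<y\le x\le1$. The upper bounds follow from $|X|\le|I_3|$. ∎

We call an agent satisfying (3) a *probe*. Given $N$ independent probes with parameters $p_{i,\theta}$, the *probe test* guesses 1 if $\sum_i(a_i-p_{i,0})\ge\gamma N/2$, and 0 otherwise. By Hoeffding's inequality, its error probability in either state is at most
$$e^{-\gamma^2N/2}.\tag{4}$$

### 3.2 Blocks

A *block of width $N$* consists of four successive layers of agents. Layer 1 has $N$ agents. For $i=2,3,4$, layer $i$ has one agent for every subset $U$ of the union of the earlier layers. We call $U$ her *input*. The number of agents in the block is denoted $\beta(N)$.

We study a block under two probability measures $Q_0,Q_1$. The *evidence* of a non-null event $E$ is
$$\operatorname{ev}(E)=\log\frac{Q_1(E)}{Q_0(E)}.$$
For a fixed set $U$ of agents, $\operatorname{ev}(U)$ is the random variable equal to $\operatorname{ev}(a_U=z)$ on $\{a_U=z\}$. For a real number $L$, the *offset*, consider these conditions.

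- **(B1)** Under each $Q_\theta$ the private variables are independent, and each has log-likelihood ratio in $[-M,M]$. A layer-1 action is a function of the agent's private variable. Any other action is a function of the agent's private variable and the actions in her input.
- **(B2)** Each layer-1 agent is a probe, with $p_\theta=Q_\theta(a=1)$.
- **(B3)** An agent in layers 2–4 with input $U$ chooses 1 if her *value* $L+\operatorname{ev}(U)$ exceeds $M$, and chooses 0 if it is below $-M$.

Under (B1) the two measures have the same null sets, which we ignore. We use two further consequences of (B1). An event determined by $r$ private variables has evidence in $[-rM,rM]$. Evidence adds when we intersect events determined by disjoint sets of private variables.

**Lemma 2 (neutral set lemma).** *For every $R>0$ there is $N_0(R)$, depending only on $R,M,\gamma$, such that the following holds. If $N\ge N_0(R)$, $|L|\le R$ and (B1)–(B3) hold, then almost surely some subset $U$ of the block satisfies*
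$$L+\operatorname{ev}(U)\in I_3 .$$

*Proof.*

**Step 1: strong bits.** For $K>0$, choose an integer $r=r(K)$ with
$$r\gamma>R+M,\qquad e^{(R+M)/2}(1-\gamma^2)^{r/2}\le\tfrac12e^{-K},$$
and put $\bar K=(r+1)M$. A *$K$-bit* is a layer-2 agent whose input $U$ consists of $r$ probes. By (B2) and (B3), she chooses 1 whenever all her probes do.

Two distributions $p,q$ at total variation distance at least $\gamma$ satisfy $\sum\sqrt{pq}\le\sqrt{1-\gamma^2}$, by Cauchy–Schwarz. Hence
$$E_{Q_0}e^{\operatorname{ev}(U)/2}=E_{Q_1}e^{-\operatorname{ev}(U)/2}\le(1-\gamma^2)^{r/2}.$$
By (B3), choosing 1 requires $\operatorname{ev}(U)\ge-R-M$, and choosing 0 requires $\operatorname{ev}(U)\le R+M$. So Markov's inequality shows that the action $a$ of a $K$-bit satisfies $Q_\theta(a\ne\theta)\le\frac12e^{-K}$. This action depends on $r+1$ private variables. Therefore
$$\operatorname{ev}(a=1)\in[K,\bar K],\qquad \operatorname{ev}(a=0)\in[-\bar K,-K],\tag{5}$$
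$$Q_0(a=0)\ge\tfrac12,\qquad Q_1(a=0)\ge\tfrac12e^{-\bar K}.\tag{6}$$

**Step 2: a group whose unanimous 1 is evidence for 0.** Set, in this order,
$$K_u=2M+1,\qquad K_x=R+M+\bar K_u,\qquad K_y=2\bar K_x+2M+1 .$$
Choose positive integers $n_z,n_u$ with
$$n_z\gamma\ge R+\bar K_x,\qquad n_uK_u>\bar K_y+M,$$
and put $\Gamma=R+M+n_zM+n_u\bar K_u$. Finally choose $n_x$, and then $n_y$, so that
$$e^{-n_xK_x}\le\tfrac12e^{-\Gamma},\qquad 2^{n_x}\bigl(1-\tfrac12e^{-\bar K_y}\bigr)^{n_y}\le\tfrac12e^{-\Gamma}.\tag{7}$$

Using pairwise disjoint sets of probes, select:

- an ordered list $Z$ of $n_z$ probes;
- $K_u$-bits $u_1,\dots,u_{n_u}$;
- $K_x$-bits $x_1,\dots,x_{n_x}$;
- $K_y$-bits $y_1,\dots,y_{n_y}$.

We use the same symbol for an agent and her action. An expression such as $u=\mathbf 1$ means that all the $u_l$ equal 1.

For each $j$ we have $L+\operatorname{ev}(x_j=0)\in[-R-\bar K_x,0)$. Each probe choosing 1 contributes evidence in $[\gamma,M]$. So there is a nonrandom initial segment $Z_j$ of $Z$ with
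$$\lambda_j:=L+\operatorname{ev}(x_j=0)+\operatorname{ev}(Z_j=\mathbf 1)\in[0,M].$$
Put $\Delta_j=\operatorname{ev}(x_j=1)-\operatorname{ev}(x_j=0)\in[2K_x,2\bar K_x]$.

*Layer 3.* Let $w_{jl}$ be the layer-3 agent with input $Z_j\cup\{x_j,u_l\}$. Suppose $Z_j=\mathbf 1$.

- If $x_j=0$, her value is $\lambda_j+\operatorname{ev}(u_l)$. This is at least $2M+1$ when $u_l=1$, and at most $-M-1$ when $u_l=0$.
- If $x_j=1$, her value is $\lambda_j+\Delta_j+\operatorname{ev}(u_l)\ge2K_x-\bar K_u>M$.

Thus
$$w_{jl}=x_j\vee u_l\qquad\text{on }\{Z_j=\mathbf 1\}.\tag{8}$$

*Layer 4.* Let $v_{ji}$ be the layer-4 agent with input
$$Z_j\cup\{x_j,y_i\}\cup\{w_{j1},\dots,w_{jn_u}\}.$$
Suppose $Z=\mathbf 1$ and $u=\mathbf 1$. She then sees $Z_j=\mathbf 1$ and $w_{jl}=1$ for every $l$.

- If $x_j=1$, then by (8) the $w_{jl}$ tell her nothing further. Her value is $\lambda_j+\Delta_j+\operatorname{ev}(y_i)$. This exceeds $M$ when $y_i=1$. It is at most $M+2\bar K_x-K_y<-M$ when $y_i=0$.
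- If $x_j=0$, then by (8) the $w_{jl}$ tell her exactly that $u=\mathbf 1$. Her value is $\lambda_j+\operatorname{ev}(u=\mathbf 1)+\operatorname{ev}(y_i)\ge n_uK_u-\bar K_y>M$.

Thus
$$v_{ji}=(\neg x_j)\vee y_i\qquad\text{on }\{Z=\mathbf 1,\ u=\mathbf 1\}.\tag{9}$$

Let $F$ consist of $Z$, all the $u_l$ and all the $v_{ji}$. Since (9) holds for every pair $(j,i)$,
$$\{a_F=\mathbf 1\}=\{Z=\mathbf 1,\ u=\mathbf 1\}\cap\bigl(\{x=\mathbf 0\}\cup\{y=\mathbf 1\}\bigr).\tag{10}$$
So unanimity in $F$ has two explanations. There are so many $y_i$ that $y=\mathbf 1$ is negligible even in state 1, and the other explanation points to state 0. Precisely, (5)–(7) give
$$\frac{Q_1(x=\mathbf 0\text{ or }y=\mathbf 1)}{Q_0(x=\mathbf 0\text{ or }y=\mathbf 1)}\le\frac{Q_1(x=\mathbf 0)}{Q_0(x=\mathbf 0)}+\frac{Q_1(y=\mathbf 1)}{Q_0(x=\mathbf 0)}\le e^{-\Gamma}.$$
By additivity of evidence,
$$\operatorname{ev}(a_F=\mathbf 1)\le n_zM+n_u\bar K_u-\Gamma=-R-M.\tag{11}$$

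Call the set of all agents used in this step, including the probes of the bits, a *gadget*. Its size $G$ depends only on $R,M,\gamma$. Its actions depend only on its members' private variables. If all its probes choose 1, then $Z=\mathbf 1$, $u=\mathbf 1$ and $y=\mathbf 1$. In that case (10) gives $a_F=\mathbf 1$, and so
$$-R-GM\le L+\operatorname{ev}(F)\le-M.\tag{12}$$

**Step 3: reaching $I_3$.** If $L\in I_3$, take $U=\varnothing$. Conditions (B1)–(B3) are preserved when we exchange the labels 0 and 1 and replace $L,I_3$ by $-L,-I_3$. So we may assume $L>\max I_3$. Put
$$d=\lceil(R+M)/\gamma\rceil,\qquad d'=\lceil(R+M+GM)/\gamma\rceil,\qquad N_0=dG+d+d'.$$
Select $d$ gadgets on disjoint sets of probes. They then share no agents. Reserve $d+d'$ other probes.

Suppose at least $d$ probes of the block choose 0. Starting from $U=\varnothing$, add $d$ such probes one at a time. Each lowers $L+\operatorname{ev}(U)$ by an amount in $[\gamma,|I_3|]$. The sequence starts above $I_3$ and ends at or below $-M$. It cannot jump over $I_3$, so it meets $I_3$.

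Suppose instead that fewer than $d$ probes choose 0. Then all the probes of some gadget choose 1, and so do at least $d'$ reserved probes. Start from that gadget's set $F$, which satisfies (12), and add $d'$ such reserved probes one at a time. Each raises $L+\operatorname{ev}(U)$ by an amount in $[\gamma,|I_3|]$. The sequence starts at or below $-M$ and ends at or above $M$, so it meets $I_3$. ∎

The neutral set depends on the realization, and the gadget depends on $L,Q_0,Q_1$. The block depends on neither, because it contains an agent for every possible input. This is what allows the network to be fixed in advance.

## 4. Proof of Theorem 1

The state is fixed, so we write $\Lambda(S)$ for $\Lambda_n(S)$.

**The network.** Agents come in finite consecutive stages. Let $H_k$ be the set of agents in stages $1,\dots,k$, with $H_{-1}=H_0=\varnothing$. Define
$$\mathcal S_k=\{S:\ H_{k-1}\subseteq S\subseteq H_k\},\qquad N_{k+1}=\max\bigl\{k+1,\ N_0(M+M|H_k|)\bigr\}.$$
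Stage $k+1$ consists of one block of width $N_{k+1}$ for each $S\in\mathcal S_k$, in any fixed order. In the block for $S$:

- each layer-1 agent observes exactly $S$;
- each other agent, with input $U$, observes exactly $H_k\cup U$.

This network is deterministic. Every agent in stage $k+2$ or later observes all of $H_k$. Fix any equilibrium.

**Claim.** *For every $k\ge0$, almost surely some $S\in\mathcal S_k$ has $\Lambda(S)\in I_3$.*

For $k=0$ we have $\Lambda(\varnothing)=\ell_1\in I_3$. Assume the claim for $k$, and fix a history $a_{H_k}=h$ of positive probability. Let $S$ be the first set in $\mathcal S_k$ whose score at $h$ lies in $I_3$. We call it the *designated* set.

Put $Q_\theta=P(\,\cdot\mid\theta,\ a_{H_k}=h)$, and let $L$ be the value of $\Lambda(H_k)$ at $h$. The history depends on $|H_k|$ private variables, so $|L|\le M+M|H_k|$.

Consider the block for $S$. Given the state, its private variables are independent of $a_{H_k}$, so (B1) holds. Its layer-1 agents have social score $\Lambda(S)\in I_3$, so Lemma 1 gives (B2). For each subset $U$ of the block, Bayes' rule gives
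$$\Lambda(H_k\cup U)=L+\operatorname{ev}(U).$$
As $|X|<M$, this implies (B3). By Lemma 2, almost surely some $U$ satisfies $\Lambda(H_k\cup U)\in I_3$. Since $H_k\cup U\in\mathcal S_{k+1}$, the claim follows.

**Learning.** Let $k\ge1$, and let agent $n$ belong to stage $k+2$. She sees $a_{H_k}$. From $a_{H_{k-1}}$ she can identify the designated set in $\mathcal S_{k-1}$. She can then apply the probe test to the $N_k$ layer-1 agents of its block. Conditionally on $\theta$ and $a_{H_{k-1}}$, these are independent probes. By (1) and (4),
$$P(a_n\ne\theta)\le e^{|\kappa|}e^{-\gamma^2N_k/2}\le e^{|\kappa|}e^{-\gamma^2k/2}.$$
This bound does not depend on the equilibrium, and it tends to zero as $n\to\infty$.

**The converse.** If $\ell_1\ge b_0$, break all ties in favor of 1. By induction, every agent has social score $\ell_1$ and chooses 1. The case $\ell_1\le-b_1$ is symmetric. ∎

Convergence in probability cannot be strengthened to almost sure convergence. The argument is standard (compare [9]).

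**Proposition.** *With a fixed state, no equilibrium on a deterministic network has $a_n\to\theta$ almost surely. In particular, $\sum_nP(a_n\ne\theta)=\infty$.*

*Proof.* Suppose $a_n\to\theta$ almost surely. Only countably many sequences are eventually 1. So one of them, $z$, has positive probability in state 1 and probability zero in state 0. Let
$$\rho_n^\theta=P(a_n\ne z_n\mid\theta,\ a_i=z_i\text{ for all }i<n).$$
Then $\prod_n(1-\rho_n^1)>0$, so $\sum_n\rho^1_n<\infty$. Boundedness gives $\rho_n^0\le e^M\rho_n^1$ and $1-\rho_n^0\ge e^{-M}(1-\rho_n^1)>0$. Hence $\prod_n(1-\rho_n^0)>0$, a contradiction. The last assertion follows from the Borel–Cantelli lemma. ∎

## 5. Proof of Theorem 2

We first show that the state can be treated as fixed during a stage of bounded length.

Let $H\subseteq\{1,\dots,t-1\}$, and suppose the agents of $W=\{t,\dots,t+m-1\}$ observe only agents in $H\cup W$. Fix a history $a_H=h$ of positive probability, and let $L$ be the value of $\Lambda_t(H)$ at $h$. Let $Q_\theta$ be the law obtained by fixing $a_H=h$, giving the agents of $W$ independent $F_\theta$ signals, and applying their equilibrium strategies.

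**Lemma 3.** *If $|L|\le R$ and $\varepsilon$ is small enough in terms of $R$ and $m$, then on $\{a_H=h\}$,*
$$|\Lambda_n(H\cup U)-L-\operatorname{ev}(U)|\le g$$
*for all $t\le n\le t+m$ and $U\subseteq\{t,\dots,n-1\}$. In particular, agents of $W$ who observe $H\cup U$ obey (B3).*

*Proof.* Put $q_\theta=P(\theta_t=\theta\mid a_H=h)$, so that $q_\theta\ge(1+e^{R+|\kappa|})^{-1}$. Given $h$ and $\theta_t$, the state switches during $[t,t+m]$ with probability at most $m\varepsilon$.

Let $E=\{a_U=z\}$. Given $h$ and a state path equal to $\theta$ throughout $[t,t+m]$, the probability of $E$ is $Q_\theta(E)$. Given $h$ and any other path, it is at most $e^{mM}Q_\theta(E)$. Therefore
$$(1-m\varepsilon)\,q_\theta Q_\theta(E)\le P(E,\ \theta_n=\theta\mid a_H=h)\le(q_\theta+m\varepsilon e^{mM})\,Q_\theta(E).$$
Taking the ratio for $\theta=1$ and $\theta=0$ gives the estimate. Condition (B3) follows because $M-g\ge\max(b_0,b_1)$. ∎

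### Part (a)

**Constants.** Choose $\eta>0$ so small that changing a belief with score in $I_2$ by at most $2\eta$ leaves its score in $I_1$. Decreasing $\eta$ if necessary, choose $N_*$ and then $k_*\ge2$ so that
$$3\eta+e^{-\gamma^2N_*/2}\le\delta e^{-|\kappa|},\qquad \frac{2A}{(k_*-1)\eta}\le\min\{\alpha/2,\ \delta e^{-|\kappa|}\}.\tag{13}$$

For $t\le k_*\eta/\varepsilon$ we have $P(\theta_t=1)\ge\pi$ and $P(\theta_t=0)\ge(1-\pi)e^{-2k_*\eta}$. So at these times $|\Lambda_t(\varnothing)|\le R_0$, for a constant $R_0$ independent of $\varepsilon$.

**The network.** Build stages $1,\dots,k_*$ as in Section 4, with
$$N_{k+1}=\max\{N_*,\ N_0(R_0+M|H_k|)\}.$$
Their sizes do not depend on $\varepsilon$.

After each stage $k\ge2$, insert a *phase* $k$ consisting of $\lfloor\eta/(\varepsilon|\mathcal S_k|)\rfloor$ consecutive *cycles*. A cycle has, for each $S\in\mathcal S_k$, one agent who observes $S$. Phase agents belong to no $H_k$, and no agent observes them. Let $n_*$ be the last agent of phase $k_*$. Later agents observe nobody.

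For small $\varepsilon$, we have $|H_{k_*}|\le\eta/\varepsilon$, and each phase has length between $\eta/(2\varepsilon)$ and $\eta/\varepsilon$. Hence
$$(k_*-1)\eta/(2\varepsilon)\le n_*\le k_*\eta/\varepsilon .$$
By Markov's inequality and (13),
$$P(\nu>n_*)\le\min\{\alpha/2,\ \delta e^{-|\kappa|}\}.\tag{14}$$

**Neutral sets persist.** Let $t_k$ be the first time after stage $k$, with $t_0=1$. We claim that for $0\le k\le k_*$, almost surely some $S\in\mathcal S_k$ has $\Lambda_{t_k}(S)\in I_2$. This holds for $k=0$.

Suppose it holds for $k$, and designate the first such $S$. The belief $P(\theta_n=1\mid a_S)$ moves by at most $\varepsilon$ per step. Phase $k$ and stage $k+1$, where present, end within $2\eta/\varepsilon$ steps of $t_k$. So all their agents who observe exactly $S$ have social score in $I_1$ and are probes.

If $k<k_*$, let $t$ be the start of stage $k+1$. The probability of a given value of $a_{H_k}$ varies across state paths by a factor of at most $e^{M|H_k|}$. Thus $|\Lambda_t(H_k)|\le R_0+M|H_k|$. By Lemmas 1 and 3, the block for $S$ satisfies (B1)–(B3) with offset $L=\Lambda_t(H_k)$. Lemma 2 gives a set $U$ with $L+\operatorname{ev}(U)\in I_3$. Lemma 3 then gives $\Lambda_{t_{k+1}}(H_k\cup U)\in I_2$, proving the claim.

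Only finitely many smallness conditions on $\varepsilon$ were used, and none depends on the equilibrium.

**Accuracy of the agents.** An agent $n$ with $|H_2|<n\le n_*$ belongs to phase $k$ or stage $k+1$ for some $k\ge2$. She observes $H_{k-1}$, so she can apply the probe test to the designated block of stage $k-1$. That stage began at most $3\eta/\varepsilon$ steps earlier. The probability of a change since then is at most $3\eta$. By (1), (4) and (13), her error probability is at most $\delta$.

An agent $n>n_*$ can guess 1. Her error probability is at most $\delta$ by (1) and (14).

**The stopping rule.** Number the cycles consecutively across all phases. In cycle $i$, the monitor looks at the agent who observes the designated set. Let $Y_i$ be her action minus her parameter $p_0$ from Lemma 1. The monitor can compute both her identity and $p_0$ from earlier actions.

Condition on $\nu$ and on all actions before cycle $i$. Then $Y_i$ lies in an interval of length one. Its mean is zero if the cycle ends before $\nu$, and at least $\gamma$ if the cycle begins at or after $\nu$.

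Put $r=\lceil4\gamma^{-2}\log(1/\varepsilon)\rceil$. Stop at the end of the first cycle $i\ge r$ for which
$$Y_{i-r+1}+\dots+Y_i\ge\gamma r/2,$$
or at $n_*$ if there is none. By the Azuma–Hoeffding inequality, conditionally on $\nu$, a window of $r$ pre-change cycles meets this threshold with probability at most $e^{-\gamma^2r/2}\le\varepsilon^2$. Likewise, a window of $r$ post-change cycles misses it with probability at most $\varepsilon^2$. So, for small $\varepsilon$,
$$P(\tau<\nu)\le P(\nu>n_*)+n_*\varepsilon^2\le\alpha .$$

Let $T=|H_{k_*}|+(r+2)\max_{k\le k_*}|\mathcal S_k|$. Either $\nu+T\ge n_*$, or $[\nu,\nu+T]$ contains $r$ consecutive complete cycles. In both cases $P(\tau>\nu+T\mid\nu)\le\varepsilon^2$. Hence
$$E(\tau-\nu)^+\le T+n_*\varepsilon^2=O(\log(1/\varepsilon)).$$

### Part (b)

Let $q_n=P(\nu>n\mid a_1,\dots,a_n)$ for $n\ge1$, and set $q_0=1-\pi$. Define $q_*$ by $\log\frac{1-q_*}{q_*}-\kappa=M$. Then $q_0>q_*$.

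Bayes' rule always gives $q_n\ge e^{-M}(1-\varepsilon)q_{n-1}$. If $q_{n-1}\le q_*$, agent $n$ chooses 1 regardless of her signal, and so $(1-\varepsilon)q_{n-1}\le q_n\le q_{n-1}$. Let $\sigma$ be the first $n$ with $q_n\le q_*$, and put $c=e^{-M}q_*/2$. Then
$$q_n\ge c\,(1-\varepsilon)^{(n-\sigma)^+}\qquad\text{for all }n .$$

We may assume that $\tau$ has finite expected delay. Then
$$E(\tau-\nu)^+=E\sum_{1\le n<\tau}(1-q_n)\ge(1-q_*)\,E(\tau-\sigma)^+ .$$
By Jensen's inequality,
$$\alpha\ge P(\tau<\nu)=Eq_\tau\ge c\,(1-\varepsilon)^{E(\tau-\sigma)^+}.$$
Since $|\log(1-\varepsilon)|\le2\varepsilon$, these two inequalities give (b) with $c'=(1-q_*)/2$.

### Part (c)

This is a standard change of measure. Let $P_\infty$ be the law under which all signals have distribution $F_0$, and put $r=\lfloor\log(1/\varepsilon)/(2M)\rfloor$. For $2\le j\le t<j+r$,
$$P(\nu=j,\ \tau=t)\le P(\nu=j)\,e^{Mr}P_\infty(\tau=t)\le\varepsilon e^{Mr}P_\infty(\tau=t).$$
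Each $t$ is paired with at most $r$ values of $j$. Summing gives
$$P(\nu\ge2,\ \nu\le\tau<\nu+r)\le r\varepsilon e^{Mr}\le r\sqrt\varepsilon .$$
Hence $E(\tau-\nu)^+\ge r\,(1-\pi-\alpha-r\sqrt\varepsilon)$. ∎

## 6. Proof of Theorem 3

Stages must now have bounded size, so we cannot keep all the sets in $\mathcal S_k$. We keep a list of fixed length instead. Occasionally the list contains no neutral set, and we show that the network recovers.

**Preliminaries.** Call a score *active* if it lies in $[-b_1,b_0)$. An agent with an inactive social score ignores her signal. An agent with an active one uses one of finitely many nonconstant threshold rules, each of which has $p_1>p_0$. After decreasing $\gamma$, every such agent satisfies (3) and is a probe.

Fix $\eta>0$. For a fixed set $S$ and $n>\max S$, the quantity $P(\theta_n=1\mid a_S)-\frac12$ is multiplied by $1-2\varepsilon$ at each step. The belief $1/2$ is responsive. So there are constants $R\ge M$ and $m_0\in\mathbb N$, depending on $\eta$ but not on $\varepsilon$, such that:

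1. once $\Lambda_n(S)$ is active, it stays active;
2. $|\Lambda_n(S)|\le R$ if $n-\max S\ge\eta/\varepsilon$;
3. $\Lambda_n(S)$ is active if $n-\max S\ge m_0\eta/\varepsilon$.

Choose $\eta$, then $N\ge N_0(R)$ and $\zeta>0$, so that
$$5\eta+e^{-\gamma^2N/2}+2m_0\zeta\le\delta e^{-|\kappa|}.\tag{15}$$
Then choose $J$ so large that
$$(1-\rho)^{J-1}\le\zeta,\qquad\text{where }\ \rho=\frac{2^{-\beta(N)}}{8(\log_2J+2)}.\tag{16}$$

**The stages.** Again let $H_k$ be the union of the first $k$ stages. After stage $k$ we will have a deterministic list $S_1,\dots,S_J\in\mathcal S_k$ with $S_1=H_k$. For $k=0$ all these sets are empty.

Stage $k+1$ begins with agents $(i,j)$, for $i\le N$ and $j\le J$. Agent $(i,j)$ observes $S_j$. Then, for every $D\subseteq\{1,\dots,J\}$, we add layers 2–4 of a block of width $N$. In this block the role of the $i$th layer-1 agent is played by the *bundle* $\{(i,j):j\in D\}$. Each agent in layers 2–4 observes $H_k$ and her input, with bundles observed in full.

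The stage size $m$ is independent of $k$ and $\varepsilon$. Stage 1 starts at time 1. Agents between stages $k$ and $k+1$ observe $H_k$, and nobody observes them.

The history $a_{H_k}$ determines which of three types stage $k+1$ has:

- *irregular*: some $\Lambda_n(S_j)$ turns from inactive to active during the stage;
- *live*: the set $\mathcal A=\{j:\Lambda_n(S_j)\text{ is active}\}$ is constant during the stage and nonempty;
- *silent*: this set is empty throughout the stage.

Stage 1 is live. We choose the starting times and the lists recursively. Each choice affects only later agents.

**Choosing the starting time.** After stage $k\ge1$, wait $\lceil\eta/\varepsilon\rceil$ steps and consider the next $\lceil J/\zeta\rceil$ disjoint time slots of length $m$. On each history, each $S_j$ turns active at most once. So some fixed slot makes stage $k+1$ irregular with probability at most $\zeta$. Use that slot. For small $\varepsilon$, each gap between stages is at most $2\eta/\varepsilon$, and $3m\le\eta/\varepsilon$.

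**Choosing the next list.** Suppose stage $k+1$ is live and $|D\cap\mathcal A|=1$. Given $a_{H_k}$, each bundle for $D$ then consists of one probe together with agents whose actions are constant. By property 2 and Lemma 3, the block for $D$ satisfies (B1)–(B3) with $|L|\le R$. By Lemmas 2 and 3, almost surely one of its $2^{\beta(N)}$ subsets $U$ makes the score of $H_k\cup U$ active just after the stage. By property 1, it stays active.

Now draw a set at random, independently of play, as follows.

- Choose $s$ uniformly from $\{1,\dots,\lceil\log_2J\rceil+1\}$.
- Put each $j$ in $D$ independently with probability $2^{-s}$.
- Choose a uniform subset $U$ of the block for $D$, and output $H_k\cup U$.

For any nonempty $\mathcal A$, some value of $s$ satisfies $\frac14<|\mathcal A|2^{-s}\le\frac12$. Given this value, the probability that $|D\cap\mathcal A|=1$ is
$$|\mathcal A|\,2^{-s}(1-2^{-s})^{|\mathcal A|-1}\ge\tfrac18 .$$
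So on each positive-probability action history with a live stage $k+1$, the output has an active score with probability at least $\rho$.

Form the next list from $H_{k+1}$ and $J-1$ independent draws. By (16) and averaging, there is a **deterministic** list for which, with probability at least $1-\zeta$, either stage $k+1$ is not live or some listed set has an active score just after it. Fix such a list. Then
$$P(\text{stage }k+1\text{ is live and stage }k+2\text{ is silent})\le\zeta .$$

**Recovery.** If stage $k+1$ is silent, all its actions are determined by $a_{H_k}$. This is immediate for the agents $(i,j)$. It follows for the others by induction, since each has the inactive social score $\Lambda_n(H_k)=\Lambda_n(S_1)$.

Suppose stages $k+1,\dots,k+m_0$ were all silent. Then $k\ge1$, and during the last of these stages $\Lambda_n(H_{k+m_0-1})=\Lambda_n(H_k)$. This score is active by property 3, a contradiction.

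Hence, if stage $k$ is not live, the last non-silent stage $i\le k$ satisfies $i>k-m_0$. That stage is either irregular, or live and followed by a silent stage. A union bound gives
$$P(\text{stage }k\text{ is not live})\le2m_0\zeta .$$

**Accuracy.** Every agent outside $H_2$ observes $H_k$ for some stage $k\ge1$ that began at most $5\eta/\varepsilon$ steps before she acts. From $a_{H_{k-1}}$ she can tell whether that stage was live. If it was, she can apply the probe test to its agents $(1,j),\dots,(N,j)$, where $j=\min\mathcal A$. By (1), (4) and (15), her error probability is at most $\delta$. The theorem follows with $C=|H_2|=2m$. ∎

## 7. Scope and open problems

Our results concern two states and two actions. The networks depend on the signal distributions, the costs and the prior. In Theorems 2 and 3 they also depend on $\varepsilon$ and on the target error levels.

Theorem 2(a) needs its assumption on the prior. If the process starts from $\pi=0$, as in the basic formulation of [12], then on every network all agents choose 0 until the prior has drifted to the responsive range. This takes order $1/\varepsilon$ steps, during which the monitor learns nothing.

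The constructions prove existence and are not efficient. The stages are enormous, so convergence in Theorem 1 is very slow and the constants in Theorems 2 and 3 are very large. The proposition in Section 4 rules out summable error probabilities. We do not know whether a deterministic network can achieve error $n^{-c}$ for some $c>0$, or whether a single network can work for all bounded signal distributions.
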